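\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G_K}
\newcommand{\cL}{\mathcal L_K}
\newcommand{\tP}{\tilde P}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title[Multiple helical vortices]{A short proof of localization and leapfrogging of multiple helical vortices for the 3D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study helical Euler flows without swirl whose vorticity starts in $N$ tubes of thickness $\ep$, at mutual distances of order $1/|\ln\ep|$. Cao, Fan, Qin and Wan proved that, for a short time, the tubes remain localized and follow a system of ordinary differential equations. We give a short self-contained proof of their theorem. The supports are confined by one monotone quantity, the integral of the vorticity against the reciprocal of the distance to a moving line. No iteration is needed. Replacing the line by a closed curve, we also extend the theorem to every compact subinterval of the lifespan of the limiting system. In particular, a fixed pair of nearby helices leapfrogs any prescribed number of times.
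\end{abstract}

\maketitle
{\small\noindent{\bf Keywords:} Euler equations, helical vortex, confinement of vorticity, leapfrogging.}

\section{Introduction}

The vorticity $\boldsymbol\omega$ of an ideal incompressible fluid filling $\R^3$ obeys
\begin{equation}\label{Euler}
\partial_t\boldsymbol\omega+(\mathbf u\cdot\nabla)\boldsymbol\omega=(\boldsymbol\omega\cdot\nabla)\mathbf u,
\qquad \nabla\times\mathbf u=\boldsymbol\omega,\qquad \dv\mathbf u=0 .
\end{equation}
This paper concerns solutions whose vorticity lies in several thin helical tubes close to one another.

\subsection{Backgrounds}
A thin vortex tube is expected to move by the binormal curvature flow. Rigorous results exist for lines, circles and helices; see \cite{MP,Tur} for the first case and \cite{BeCM} for the second. Special solutions concentrated on helices were constructed in \cite{DDMW1}, and clusters of helices at distances of order $1/|\ln\ep|$ in \cite{GM,AMY}. For general concentrated data, Donati, Lacave and Miot \cite{DLM} treated helices of distinct radii, and Guo and Zhao \cite{GZ} followed a single helix for a longer time.

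Nearby filaments may pass repeatedly through one another, a motion called leapfrogging. For rings, such solutions were constructed in \cite{DDMW2,GHH}, and general data were studied in \cite{BCM,DHLM} under two different scalings. For helices the phenomenon was observed numerically in \cite{HHSB}. Cao, Fan, Qin and Wan \cite{CFQW} established it by adapting the method of Butt\`a, Cavallaro and Marchioro \cite{BCM}. Our aim is to simplify the proof of the main theorem of \cite{CFQW}.

\subsection{Main result}
Fix a pitch $h>0$ and $b\in\R$. Throughout,
\[
L=|\ln\ep|,\qquad \delta=\frac{\ln L}{L},\qquad (\xi_1,\xi_2)^\perp=(-\xi_2,\xi_1),\qquad k_0(\xi)=\frac{\xi^\perp}{|\xi|^2},
\]
$e_1,e_2$ is the standard basis of $\R^2$, and $B(x,r)$ is an open disk. For helical flows without swirl, \eqref{Euler} reduces to a problem in $\R^2$ \cite{ET}. After a change of time scale it reads
\begin{equation}\label{HE}
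\partial_t\omega+L^{b-1}v\cdot\nabla\omega=0,\qquad v=\nabla^\perp\Psi,\qquad \cL\Psi:=\dv(K\nabla\Psi)=\omega,
\end{equation}
where $K(x)=I_2-x\otimes x/(h^2+|x|^2)$ and $\Psi$ is given by the Green's function of $\cL$.

Let $x_0=(r_0,0)$ with $r_0\ge0$, let $P_1^0,\dots,P_N^0\in\R^2$ be distinct, and let $a_i\ne0$ and $M>0$. The initial vorticity is $\sum_{i=1}^N\omega_{i,\ep}(\cdot,0)$, where each summand has one sign and
\begin{equation}\label{data}
\begin{gathered}
|\omega_{i,\ep}(\cdot,0)|\le\frac M{\ep^2},\qquad
\int\omega_{i,\ep}(x,0)\,dx=\gamma_i:=\frac{a_i}{L^{1+b}},\\
\supp\omega_{i,\ep}(\cdot,0)\subset B\Big(x_0+\frac{P_i^0}L,\ep\Big).
\end{gathered}
\end{equation}
We write $\omega_{i,\ep}(\cdot,t)$ for the $i$-th summand transported by the flow. Following \cite{DLM}, set
\[
\tau(s)=\exp\int_0^s\frac{d\sigma}{2(h\sqrt{\sigma+h^2}+h^2)},\qquad \cT(x)=\tau(|x|^2)\,x,\qquad Q=D\cT(x_0).
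\]
The limiting system is
\begin{equation}\label{ds}
\frac{d\tP_i}{dt}=A\sum_{j\ne i}a_jk_0(\tP_i-\tP_j)-a_iBe_2,\qquad \tP_i(0)=QP_i^0,
\end{equation}
with
\begin{equation}\label{AB}
A=\frac{\tau(r_0^2)^2(h^2+r_0^2)}{2\pi h^2},\qquad B=\frac{\tau(r_0^2)\,r_0}{4\pi h\sqrt{h^2+r_0^2}}.
\end{equation}
Let $[0,T^*)$ be its maximal interval of existence, and put $P_i=Q^{-1}\tP_i$. The following is Theorem 1.2 of \cite{CFQW}.

\begin{theorem}\label{main}
Assume \eqref{data}, and let $\rho>0$ satisfy $|P_i^0-P_j^0|>4\rho$ for $i\ne j$. There is $T_\rho\in(0,T^*)$ such that the following statements hold for all small $\ep$, all $t\in[0,T_\rho]$ and all $i$.
\begin{enumerate}
\item One has $\supp\omega_{i,\ep}(\cdot,t)\subset B(x_0+P_i(t)/L,\rho/L)$. The $N$ concentric disks of radius $2\rho/L$ are pairwise disjoint.
\item There are points $P_i^\ep(t)$ and radii $\rho_\ep\to0$ such that, as $\ep\to0$,
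\[
L^{1+b}\int_{B(P_i^\ep(t),\rho_\ep/L)}\omega_{i,\ep}(x,t)\,dx\to a_i,\qquad
L\,\Big|P_i^\ep(t)-x_0-\frac{P_i(t)}L\Big|\to0 .
\]
\end{enumerate}
In fact one can take $P_i^\ep(t)=x_0+P_i(t)/L$ and $\rho_\ep=\sqrt\delta$, and the convergence is uniform in $t$.
\end{theorem}

\begin{remark}
The factor $\tau(r_0^2)^2$ is missing from the value of $A$ displayed in the introduction of \cite{CFQW}. This is a misprint. The equation for $P_i$ derived in Section 2.2 of that paper is equivalent to \eqref{ds}--\eqref{AB}, and the factor appears in its Section 5.
\end{remark}

Most of the work in \cite{CFQW} goes into part (1). There, a bound on the moment of inertia feeds an iteration of the type introduced in \cite{MP}, which shows that the vorticity far from the center is smaller than a power of $1/L$. A second iteration improves this to a power of $\ep$, and only then can the velocity of the outermost particle be estimated.

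We replace all these steps by Proposition \ref{barrier}. Place a line at some distance from the $i$-th vortex and move it outwards at a large constant speed. If $d$ is the distance to the line, then $\int d^{-1}|\omega_{i,\ep}|\,dx$ does not increase. The same integral bounds the singular part of the velocity on the line, so no particle can catch up with the line. The argument uses no information on the concentration of the vortex at positive times.

Several ingredients come from earlier work. The decomposition of the Green's function is due to \cite{DLM}; we reprove it in the whole plane. The use of the energy in Section \ref{sec3} goes back to \cite{Tur,BeCM} and follows \cite{BCM,CFQW}, with a shortcut that avoids their concentration lemma. Symmetrizing the kernel is classical \cite{MP,ISG}. Our functional is modeled on the barrier potential of Batson, Spielman and Srivastava \cite{BSS} for eigenvalues of matrices. The closest argument we know for fluids is that of Cao, Fan and Wang \cite{CFW}, who confine a nonnegative planar vorticity through a quadratic differential inequality for a generating function of moments. Since $1/d$ can be expanded in a geometric series, our inequality is a closed-form relative of theirs.

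\subsection{Longer times and leapfrogging}
It is conjectured in \cite[Remark 1.5]{CFQW} that suitably chosen data allow $T_\rho$ to be any time below $T^*$. With a curved barrier we obtain this for all data.

\begin{theorem}\label{long}
Assume \eqref{data}, and fix any $T\in(0,T^*)$ and $\rho>0$. For small $\ep$, the inclusion in part (1) of Theorem \ref{main} and the whole of part (2) hold on $[0,T]$. In particular one can take $T_\rho=T$ whenever $|P_i-P_j|\ge4\rho$ on $[0,T]$ for all $i\ne j$.
\end{theorem}

The barrier is a level curve of the stream function of the limiting flow. Meyer \cite{Me} used an exponentiated stream function as a distance in a similar way for planar vortices.

\begin{corollary}\label{leap}
Let $N=2$, $a_1+a_2\ne0$ and $4|a_1-a_2|B\,|Q(P_1^0-P_2^0)|\le|a_1+a_2|A$. Then $T^*=\infty$, and $P_1-P_2$ runs periodically along a closed curve around the origin. If $4\rho\le\min_t|P_1-P_2|$, then $T_\rho$ can be any number of periods. Moreover,
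\[
\min_t|P_1-P_2|\ge(1-o(1))\frac{h\,|P_1^0-P_2^0|}{\sqrt{h^2+r_0^2}}\qquad\text{as }|P_1^0-P_2^0|\to0 .
\]
\end{corollary}

This recovers \cite[Theorem 1.6]{CFQW}, with the ratio $\rho/|P_1^0-P_2^0|$ fixed in advance as in Lemma 5.1 there. The initial distance no longer has to shrink as the number of periods grows.

Section \ref{sec2} expands the velocity in rescaled coordinates. Section \ref{sec3} derives the motion of the vortices for as long as their supports stay apart. Section \ref{sec4} confines the supports and completes the proof of Theorem \ref{main}. Section \ref{sec5}, which is not needed for that theorem, proves Theorem \ref{long} and Corollary \ref{leap}.

\section{Preliminaries and expansion of the velocity}\label{sec2}

We work in the same framework as \cite{CFQW}. The stream function is $\Psi=\int\cG(\cdot,y)\omega(y)\,dy$, where the Green's function $\cG\in L^1_{\rm loc}(\R^2\times\R^2)$ is symmetric and satisfies $\cL\cG(\cdot,y)=\delta_y$. (A series for it is given in \cite{CFLQ}, up to a function of $y$ that does not affect $v$.) We use the standard facts that, for bounded compactly supported data, $v$ is continuous, its flow consists of area-preserving homeomorphisms, and $\omega$ is transported by this flow \cite{ET,GZ0}. The energy $-\iint\cG\,\omega\omega$ is conserved, since its derivative is $-2L^{b-1}\int(v\cdot\nabla\Psi)\,\omega\,dx=0$.

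\subsection{The decomposition of Green's function}
The matrix $D\cT(x)$ has the eigenvalue $\tau(|x|^2)$ in the direction $x^\perp$ and the eigenvalue $\tau(|x|^2)\sqrt{h^2+|x|^2}/h$ in the direction $x$. Hence
\begin{equation}\label{DT}
D\cT=\tau K^{-1/2}\ge I_2 .
\end{equation}
In particular $\cT$ is a smooth diffeomorphism of $\R^2$ with $|\cT(x)-\cT(y)|\ge|x-y|$. Set
\[
\beta(x)=(\det K(x))^{-1/4}=\Big(1+\frac{|x|^2}{h^2}\Big)^{1/4},\qquad H(x,y)=\frac{\beta(x)\beta(y)}{2\pi}.
\]
The constants in \eqref{AB} are then given by
\begin{equation}\label{AB2}
A=H(x_0,x_0)\det Q,\qquad Be_2=Q\,\nabla_x^\perp H(x_0,x_0).
\end{equation}

\begin{lemma}\label{green}
One has $\cG(x,y)=H(x,y)\ln|\cT(x)-\cT(y)|+S(x,y)$ with $S\in C^1(\R^2\times\R^2)$.
\end{lemma}

\begin{proof}
Let $f=\ln|\cT(x)-\cT(y)|$. By \eqref{DT}, $\beta^2K=(\det D\cT)(D\cT)^{-2}$, so the change of variables $\cT$ gives $\dv_x(\beta^2K\nabla_xf)=2\pi\delta_y$. The product rule $\cL(\beta f)=\beta^{-1}\dv(\beta^2K\nabla f)+f\cL\beta$ then yields
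\[
\mathcal L_{K,x}S=-\frac{\beta(y)}{2\pi}\,(\cL\beta)(x)\,f\in L^p_{\rm loc}(\R^4)\qquad\text{for all }p<\infty .
\]
Since $S$ is symmetric, the same is true of $\mathcal L_{K,y}S$. The operator $\mathcal L_{K,x}+\mathcal L_{K,y}$ is elliptic on $\R^4$ with smooth coefficients. Interior $L^p$ regularity gives $S\in W^{2,p}_{\rm loc}(\R^4)$, and $p>4$ gives $S\in C^1$.
\end{proof}

\subsection{The velocity in rescaled coordinates}
To points $x,y$ we associate
\[
z=L\big(\cT(x)-\cT(x_0)\big),\qquad w=L\big(\cT(y)-\cT(x_0)\big),
\]
so that $|x-x_0|\le|z|/L$ and $|x-y|\le|z-w|/L$. For bounded $z$, Taylor's formula gives
\begin{equation}\label{taylor}
z=LQ(x-x_0)+O(1/L).
\end{equation}
Let $\mu_i=\mu_i(t)$ be the image under $x\mapsto z$ of the probability measure $\gamma_i^{-1}\omega_{i,\ep}(x,t)\,dx$. The support of $\mu_i(0)$ has diameter $O(L\ep)$ and lies within $O(1/L)$ of $\tP_i(0)$.

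The density of $\mu_i$ is at most $ML^{b-1}/(|a_i|\ep^2)$. For small $\ep$ this is at most $\ell^{-2}$, where
\[
\ell=\ep L^{-|b|},\qquad \ln(1/\ell)=L+|b|\ln L\le2L .
\]
Since $\int_{\R^2}\ln_+(\ell/|w|)\,dw=\pi\ell^2/2$, every measure $0\le\nu\le\mu_i$ satisfies, for all $z$,
\begin{equation}\label{log}
\int\ln_+\frac\ell{|z-w|}\,d\nu(w)\le\frac\pi2,\qquad
\int\ln_+\frac1{|z-w|}\,d\nu(w)\le2L\,\nu(\R^2)+\frac\pi2 .
\end{equation}

Now fix $T\in(0,T^*)$ and $r\in(0,1/2]$ such that
\begin{equation}\label{sep}
|\tP_i(t)-\tP_j(t)|\ge4r\qquad\text{for }t\in[0,T],\ i\ne j .
\end{equation}
Let $\Sigma_i(t)$ be the closed disk of center $\tP_i(t)$ and radius $r$. Let $T_\ep$ be the first time in $[0,T]$ at which some $\supp\mu_i(t)$ meets $\partial\Sigma_i(t)$, and let $T_\ep=T$ if there is no such time. Then
\[
\supp\mu_i(t)\subset\Sigma_i(t)\qquad\text{for }0\le t\le T_\ep .
\]
From now on $\ep$ is small and $t\in[0,T_\ep]$. Constants, including those implied by $O(\cdot)$, depend only on $h,b,r_0,M,a_j,P_j^0,T$ and $r$. Define
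\[
\psi_i(z)=\frac1L\int\ln\frac1{|z-w|}\,d\mu_i(w).
\]
As $\Sigma_i$ has diameter at most $1$, \eqref{log} shows that $0\le\psi_i\le3$ on $\Sigma_i$.

\begin{lemma}\label{vel}
In the variable $z$, the velocity of a particle at $z\in\Sigma_i(t)$ is
\begin{equation}\label{u}
u(z)=a_i\int k(z,w)\,d\mu_i(w)-a_iB\psi_i(z)e_2+A\sum_{j\ne i}a_j\int k_0(z-w)\,d\mu_j(w)+O(\delta),
\end{equation}
where the kernel $k$ satisfies
\begin{equation}\label{k}
k(w,z)=-k(z,w),\qquad k(z,w)=\big(A+O(1/L)\big)\,k_0(z-w).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{HE} and \eqref{data}, $u(z)=\sum_ja_j\int L^{-1}D\cT(x)\nabla_x^\perp\cG(x,y)\,d\mu_j(w)$. We insert Lemma \ref{green} and use the identity $R(R\xi)^\perp=(\det R)\,\xi^\perp$, valid for symmetric matrices $R$. The integrand becomes
\[
H(x,y)\det D\cT(x)\,k_0(z-w)+\frac1L D\cT(x)\nabla_x^\perp H(x,y)\ln\frac{|z-w|}L+O(1/L).
\]
Put
\[
k(z,w)=\tfrac12H(x,y)\big(\det D\cT(x)+\det D\cT(y)\big)k_0(z-w).
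\]
This differs from the first term by $O(|x-y|/|z-w|)=O(1/L)$. Since $x,y=x_0+O(1/L)$, \eqref{AB2} gives \eqref{k} and shows that the integrand equals
\[
k(z,w)+\frac BL\ln|z-w|\,e_2+O\Big(\delta+\frac{|\ln|z-w||}{L^2}\Big).
\]
By \eqref{log}, the error integrates to $O(\delta)$. For $j\ne i$ we have $2r\le|z-w|\le C$, so the integrand is $Ak_0(z-w)+O(\delta)$.
\end{proof}

\section{Concentration estimates of the vorticity}\label{sec3}

\subsection{Energy estimate}
Consider the self-energy and the spread of the $i$-th vortex,
\[
E_i=\int\psi_i\,d\mu_i,\qquad I_i=\iint|z-w|\,d\mu_i(z)\,d\mu_i(w).
\]

\begin{lemma}\label{energy}
On $[0,T_\ep]$ one has $E_i=1+O(\delta)$ and $I_i=O(\delta)$.
\end{lemma}

\begin{proof}
By Lemma \ref{green}, on the supports,
\[
-\cG(x,y)=H(x_0,x_0)\ln\frac1{|z-w|}+O\Big(\ln L+\frac{|\ln|z-w||}L\Big).
\]
Using \eqref{log} and the separation of the supports, we find that the conserved quantity
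\[
-\frac1{LH(x_0,x_0)}\sum_{i,j}a_ia_j\iint\cG\,d\mu_i\,d\mu_j
\]
equals $\sum_ia_i^2E_i+O(\delta)$. The initial supports have diameter $O(L\ep)$, so $E_i(0)\ge1-C\delta$. Therefore
\begin{equation}\label{lower}
\sum_ia_i^2\big(1-E_i(t)\big)\le C\delta .
\end{equation}

On the other hand,
\[
\ln\frac1s+Ls\le\ln\frac1\ell+\ln_+\frac\ell s+1\qquad\text{for }0<s\le1 .
\]
Indeed, for $s\le\ell$ this says $Ls\le1$. On $[\ell,1]$ the left side is convex, the right side is constant, and the inequality holds at both endpoints. Take $s=|z-w|$, integrate against $\mu_i\otimes\mu_i$, and use \eqref{log}. This gives $E_i+I_i\le1+C\delta$, that is, $1-E_i\ge I_i-C\delta\ge-C\delta$ for every $i$. Together with \eqref{lower}, this proves both claims.
\end{proof}

\subsection{Motion of the centers}

\begin{proposition}\label{motion}
On $[0,T_\ep]$ one has $\displaystyle\int|z-\tP_i|\,d\mu_i\le C\delta$.
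\end{proposition}

\begin{proof}
The center $Z_i=\int z\,d\mu_i$ lies in $\Sigma_i$, and $\int|z-Z_i|\,d\mu_i\le I_i\le C\delta$. Integrate \eqref{u} against $\mu_i$. The first term vanishes because $k$ is antisymmetric. The second gives $-a_iBE_ie_2$. In the third, $k_0(z-w)$ is Lipschitz on $\Sigma_i\times\Sigma_j$. Hence, by Lemma \ref{energy},
\[
\frac{dZ_i}{dt}=A\sum_{j\ne i}a_jk_0(Z_i-Z_j)-a_iBe_2+O(\delta).
\]
Since $Z_i(0)=\tP_i(0)+O(1/L)$, comparison with \eqref{ds} and Gronwall's inequality give $|Z_i-\tP_i|\le C\delta$.
\end{proof}

\section{Localization of the supports and proof of the main theorem}\label{sec4}

\subsection{Localization of the supports}
All we need from Lemma \ref{vel} is that $k$ is antisymmetric and that, for some constant $C_0$ and all $z,w\in\Sigma_i(t)$,
\begin{equation}\label{rough}
|a_ik(z,w)|\le\frac{C_0}{|z-w|},\qquad
\Big|u(z)-\frac{d\tP_i}{dt}-a_i\int k(z,w)\,d\mu_i(w)\Big|\le C_0 .
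\end{equation}

\begin{proposition}\label{barrier}
Let $V=C_0(2+4/r)$. Then $\supp\mu_i(t)\subset B(\tP_i(t),r/2+Vt)$ for $t\in[0,T_\ep]$. Consequently $T_\ep\ge\min\{T,r/(2V)\}$.
\end{proposition}

\begin{proof}
For a unit vector $e$, let
\[
d(z)=d(z,t)=\frac r2+Vt-e\cdot\big(z-\tP_i(t)\big).
\]
We must show that $d>0$ on $\supp\mu_i(t)$. At $t=0$ we have $d\ge r/4$ there. Suppose that $t_*\le T_\ep$ is the first time at which $d$ vanishes at a point $z_*$ of the support. By \eqref{rough}, the derivative of $d$ along the path of a particle satisfies
\begin{equation}\label{ddot}
\dot d(z)\ge V-C_0-a_i\int e\cdot k(z,w)\,d\mu_i(w).
\end{equation}

For $t<t_*$ put $m_n(t)=\int d^{-n}\,d\mu_i$. Then $\dot m_1=-\int d^{-2}\dot d\,d\mu_i$, so \eqref{ddot} and the antisymmetry of $k$ give
\[
\dot m_1\le-(V-C_0)m_2+\frac{a_i}2\iint\big(d(z)^{-2}-d(w)^{-2}\big)\,e\cdot k(z,w)\,d\mu_i(z)\,d\mu_i(w).
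\]
Now
\begin{equation}\label{alg}
\big|d(z)^{-2}-d(w)^{-2}\big|=|d(z)-d(w)|\Big(\frac1{d(z)d(w)^2}+\frac1{d(z)^2d(w)}\Big),
\end{equation}
and $|d(z)-d(w)|\le|z-w|$ cancels the singularity of $k$. Thus
\[
\dot m_1\le-(V-C_0)m_2+C_0m_1m_2=C_0\Big(m_1-\frac4r-1\Big)m_2 .
\]
Since $m_1(0)\le4/r$, it follows that $m_1\le4/r$ on $[0,t_*)$. By Fatou's lemma, applied along the particle paths, $m_1(t_*)\le4/r$ as well.

At time $t_*$, every $w$ in the support satisfies $0\le d(w)=d(w)-d(z_*)\le|z_*-w|$. Therefore \eqref{ddot} and \eqref{rough} give
\[
\dot d(z_*)\ge V-C_0-C_0m_1(t_*)\ge C_0>0 .
\]
But along the path that reaches $z_*$, the function $d$ is positive before $t_*$ and zero at $t_*$, so $\dot d(z_*)\le0$. This contradiction proves the inclusion.

If $T_\ep<T$, some support meets $\partial\Sigma_i$ at time $T_\ep$, and so $r<r/2+VT_\ep$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}}\label{concl}
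Choose $T\in(0,T^*)$ such that $|P_i-P_j|>4\rho$ on $[0,T]$ for $i\ne j$. The disks of radius $2\rho/L$ are then disjoint. Let $r=\frac12\min\{\rho,1\}$; condition \eqref{sep} holds because $Q\ge I_2$. Set $T_\rho=\min\{T,r/(2V)\}$. This time does not depend on $\ep$, and $T_\rho\le T_\ep$ by Proposition \ref{barrier}.

Let $t\le T_\ep$ and $P_i^\ep(t)=x_0+P_i(t)/L$. For $x\in\supp\omega_{i,\ep}(\cdot,t)$, \eqref{taylor} and $Q\ge I_2$ give
\[
L\,|x-P_i^\ep(t)|\le|z-\tP_i(t)|+C/L .
\]
The right side is at most $r+C/L<\rho$, which proves part (1). By Proposition \ref{motion}, its integral against $\mu_i$ is $O(\delta)$. Markov's inequality then yields
\[
\Big|L^{1+b}\int_{B(P_i^\ep(t),\sqrt\delta/L)}\omega_{i,\ep}(x,t)\,dx-a_i\Big|\le C\sqrt\delta ,
\]
which proves part (2). \qed

\section{Longer times and the leapfrogging phenomenon}\label{sec5}

A straight barrier has to move fast because a particle outside the core does not share the self-induced velocity of the core. However, such a particle also circles the core, so this drift does not accumulate. A barrier that follows the streamlines can therefore stay as close to the core as we wish.

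\begin{proof}[Proof of Theorem \ref{long}]
Given $T$ and $\rho$, choose $r\le\frac12\min\{\rho,1\}$ satisfying \eqref{sep}. By the argument of Section \ref{concl}, it suffices to show that $T_\ep=T$ for small $\ep$. Fix $i$ and write $\zeta=z-\tP_i(t)$.

\smallskip
\textbf{Step 1. The barrier.}
For $0<|\zeta|\le r$, let
\[
U(\zeta,t)=a_i\big(Ak_0(\zeta)+Be_2\big)+A\sum_{j\ne i}a_j\big(k_0(\zeta+\tP_i-\tP_j)-k_0(\tP_i-\tP_j)\big),
\]
and let $q(\zeta)=|\zeta|^2e^{2B\zeta_1/A}$. The gradient $\nabla q=2q\,(\zeta/|\zeta|^2+(B/A)e_1)$ is orthogonal to the first term of $U$, and the sum over $j$ is $O(|\zeta|)$. Hence $|U\cdot\nabla q|\le\Lambda q$ for a constant $\Lambda$. On $\Sigma_i(t)$ define
\[
d(z,t)=2-\lambda e^{-(\Lambda+1)t}q(\zeta),
\]
where the constant $\lambda$ is so large that $d<0$ on $\partial\Sigma_i(t)$ for all $t\in[0,T]$. The function $d$ is smooth, independent of $\ep$, and at most $2$. On the set $\{d\le1\}$ we have $|\zeta|\ge c$ for a constant $c>0$.

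Let $\nu$ be the restriction of $\mu_i$ to $\{|\zeta|>\sqrt\delta\}$. By Proposition \ref{motion}, $\nu(\R^2)\le\eta:=C\sqrt\delta$. We evaluate \eqref{u} at a point where $d\le1$. By \eqref{k}, the measure $\mu_i-\nu$ contributes $a_iAk_0(\zeta)+O(\eta)$ to the first term. Its contribution to $\psi_i$ is $O(1/L)$, and that of $\nu$ is $O(\eta)$ by \eqref{log}. By Proposition \ref{motion}, the $j$-th integral is $k_0(z-\tP_j)+O(\delta)$. Subtracting \eqref{ds}, we get
\[
\dot\zeta=U+a_i\int k(z,w)\,d\nu(w)+O(\eta).
\]
Since $\lambda e^{-(\Lambda+1)t}\big((\Lambda+1)q-U\cdot\nabla q\big)\ge2-d$, it follows for small $\ep$ that
\begin{equation}\label{ddot2}
\dot d(z)\ge\frac12+a_i\nabla d(z)\cdot\int k(z,w)\,d\nu(w)\qquad\text{wherever }d\le1 .
\end{equation}

\smallskip
\textbf{Step 2. No particle reaches the barrier.}
At $t=0$ we have $d>1$ on $\supp\mu_i$. Suppose that $t_*\le T_\ep$ is the first time at which $d$ vanishes at a point $z_*$ of the support. We truncate the weight $1/s$ by setting
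\[
\varphi(s)=\frac{(1-s)_+^2}s,\qquad g(s)=-\varphi'(s)=(s^{-2}-1)_+ .
\]
Then $s^{-1}\le\varphi(s)+2$ and $g(s)\le s^{-2}\le g(s)+1$. For $t<t_*$ put
\[
F=\int\varphi(d)\,d\mu_i,\qquad G=\int g(d)\,d\mu_i .
\]
Both integrands vanish outside $\{d<1\}$, and on that set $\mu_i=\nu$. Also $F(0)=0$.

By \eqref{alg}, the Lipschitz continuity of $d$ and $\nabla d$, and the bound $d\le2$, the field $\Phi=g(d)\nabla d$ satisfies
\[
|\Phi(z)-\Phi(w)|\le C|z-w|\Big(\frac1{d(z)d(w)^2}+\frac1{d(z)^2d(w)}\Big)
\]
on the support. Insert \eqref{ddot2} in $\dot F=-\int g(d)\,\dot d\,d\nu$ and symmetrize as in Proposition \ref{barrier}:
\[
\dot F\le-\frac G2+C_1\int d^{-1}d\nu\int d^{-2}d\nu\le-\frac G2+C_1(F+2\eta)(G+\eta).
\]
Thus $\dot F\le\eta/2$ as long as $C_1(F+2\eta)\le1/2$. For small $\ep$ we have $C_1(T+2)\eta<1/2$, so by continuity $F\le T\eta$ on $[0,t_*)$. By Fatou's lemma the same holds at $t_*$.

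At time $t_*$ we have $0\le d(w)\le C|z_*-w|$ on the support. Hence
\[
\Big|\int k(z_*,w)\,d\nu(w)\Big|\le C\int d^{-1}d\nu\le C(T+2)\eta .
\]
For small $\ep$, \eqref{ddot2} now gives $\dot d(z_*)>0$, which is impossible at a first contact.

So $d>0$ on $\supp\mu_i(t)$ for all $t\le T_\ep$. Since $d<0$ on $\partial\Sigma_i(t)$ and $i$ was arbitrary, $T_\ep=T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{leap}]
By \eqref{ds}, the difference $\xi=\tP_1-\tP_2$ solves
\[
\dot\xi=(a_1+a_2)A\,\nabla^\perp\big(\ln|\xi|-\kappa\xi_1\big),\qquad \kappa=\frac{(a_1-a_2)B}{(a_1+a_2)A}.
\]
Hence $W(\xi)=|\xi|e^{-\kappa\xi_1}$ is conserved. If $\kappa=0$, the orbit is a circle. Otherwise, $W$ has a positive radial derivative in the disk $|\xi|<1/|\kappa|$, and $W\ge e^{-1}/|\kappa|$ on its boundary. The hypothesis says that $|\kappa|\,|\xi(0)|\le1/4$, so
\[
W(\xi(0))\le\frac{e^{1/4}}{4|\kappa|}<\frac{e^{-1}}{|\kappa|}.
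\]
The level set through $\xi(0)$ in this disk is therefore a closed curve around the origin that contains no equilibrium. Thus $\xi$ is periodic, $T^*=\infty$, and Theorem \ref{long} applies on any number of periods.

Finally, the curve shrinks to the origin as $\xi(0)\to0$, so $|\xi(t)|/|\xi(0)|=e^{\kappa(\xi_1(t)-\xi_1(0))}\to1$ uniformly in $t$. The last assertion follows because the two eigenvalues of $Q$ have ratio $h/\sqrt{h^2+r_0^2}$.
\end{proof}

\end{document}
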